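\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\noeq}{\not\simeq}
\newcommand{\Dia}{\Diamond}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KK}{\mathbf{K}}

\begin{document}

\title{Admissible Witnesses and the Canonicity Conjecture for the SCAN Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Canonicity Conjecture for SCAN}
\institute{}
\maketitle

\begin{abstract}
The SCAN algorithm computes first-order frame conditions for modal axioms.
In 2005, Conradie, Goranko and Vakarelov conjectured that every axiom on which it succeeds is canonical, so that each successful run would prove a completeness theorem.
We show that the conjecture is false: SCAN succeeds on a formula with one modality and two variables whose logic is Kripke incomplete.
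We then show that the conjecture becomes true under a syntactic restriction on the test that precedes the deletion of a clause.
Both results come from following a witness for the second-order quantifiers backwards through a derivation, as proposed by Achammer, Hetzl and Schmidt, and asking whether it can be kept admissible on a descriptive frame.
\end{abstract}

\section{Introduction}

A modal formula $\varphi$ is \emph{elementary} if its Kripke frames are defined by a first-order sentence.
It is \emph{canonical} if its validity passes from every descriptive frame to the underlying Kripke frame.
For example, $\Box p\to p$ defines reflexivity and is canonical.
Canonicity turns a frame condition into a completeness theorem for the normal modal logic $\KK\oplus\varphi$ axiomatized by $\varphi$.
Being elementary is not enough for this~\cite{vB78}.

There are two main families of algorithms for computing frame conditions.
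One is based on Ackermann's Lemma.
For its members SQEMA~\cite{CGV06} and ALBA~\cite{CP12}, success is known to imply canonicity, and Conradie~\cite{Con06} proved the same for DLS on formulas in one variable.
The other is based on resolution and goes back to the SCAN algorithm of Gabbay and Ohlbach~\cite{GO92,GSS08}.
SCAN Skolemizes the standard translation of $\neg\varphi$, removes the predicate variables by resolution and clause deletion, and tries to undo the Skolemization.
It succeeds on all Sahlqvist formulas~\cite{GHSV04}, which are canonical for independent reasons.

This paper is about the following conjecture from the survey of Conradie, Goranko and Vakarelov~\cite{CGV05}:
\begin{equation}\label{conj}
\text{every modal formula on which SCAN succeeds is canonical.}\tag{$\ast$}
\end{equation}
They suggest that it can be proved for a suitably idealized version of the algorithm.
We know of no published proof or counterexample.

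Our first contribution is a counterexample to~\eqref{conj} (Theorem~\ref{thm:neg}).
The successful run uses the standard calculus, with eager elimination of constraints and with tautologies and subsumption as the only redundancy criteria.
A second counterexample covers versions of SCAN that also factor negative literals or do not discard tautologies.
Our second contribution is a proof of~\eqref{conj} for \emph{plain} derivations (Theorem~\ref{thm:pos}).
Plainness is checked locally at each deletion step.
It puts no restriction on the input formula or on the shape of the deleted clauses, and each of the two counterexamples violates just one of its requirements.

The method comes from Achammer, Hetzl and Schmidt~\cite{AHS25,AHS26}.
They observed that a SCAN derivation can be read backwards to construct a \emph{witness}, that is, an instance of the eliminated quantifiers.
A deleted clause is restored by adjusting the current witness with the resolution closure of that clause.
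Canonicity is a question about witnesses too: if some valuation refutes $\varphi$ on a descriptive frame, we need an admissible one that does.
The witnesses of~\cite{AHS25,AHS26} need not be admissible, even when they are first-order.
We therefore compute the closure on a finite clopen partition, after choosing the Skolem functions continuously.

The topological view of canonicity is that of Sambin and Vaccaro~\cite{SV89}, and our counterexample uses a finite--cofinite frame of the kind familiar from~\cite{vB78}.
Three further ingredients are borrowed: the zero-dimensional selection theorem of Michael~\cite{Mic56}, the use of chains with small jumps as in Conley's theory of attractors~\cite{Conley78}, and non-deterministic evaluation of terms as in~\cite{AL05}.

Sections~\ref{sec:prelim} and~\ref{sec:scan} fix the notation and the calculus.
Section~\ref{sec:neg} refutes the conjecture, and Section~\ref{sec:pos} presents the canonicity theorem.
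Section~\ref{sec:disc} considers variants of the algorithm and the limits of our results.
All proofs not given in the main text are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We work in the basic modal language and refer to~\cite{BRV01} for background.
A \emph{descriptive frame} is a Stone space $W$ with a binary relation $R$ such that every successor set $R[u]$ is closed and $\Dia A=\{u\mid R[u]\cap A\neq\emptyset\}$ is clopen for every clopen $A$.
The relation $R$ is then closed in $W\times W$.
A valuation is \emph{admissible} if its values are clopen, and validity in a descriptive frame refers to admissible valuations.
The frame is \emph{countably based} if it has countably many clopen sets.
If $\varphi$ is canonical, then $\KK\oplus\varphi$ is Kripke complete.
We use one converse.

\begin{theorem}[Fine~\cite{Fine75}; for this form see~\cite{Gol89}]\label{thm:fine}
If $\KK\oplus\varphi$ is the logic of a first-order definable class of Kripke frames, then $\varphi$ is canonical.
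\end{theorem}

The \emph{clause form} $N_\varphi$ is obtained as follows.
Put $\neg\varphi$ in negation normal form and take its standard translation at a constant $w$, with unary predicate variables $\seq X$ for the propositional variables.
Replace each existentially quantified variable by a term $f(\seq x)$, where $f$ is new and $\seq x$ lists the universal variables in whose scope it lies.
Then distribute disjunctions over conjunctions.
Thus $\varphi$ can be refuted at a point $u$ of a Kripke frame iff some expansion of the frame with $w=u$ satisfies $\exists\seq X\,N_\varphi$.

We count $w$ as a Skolem constant.
Every other Skolem symbol $f$ comes from a diamond, which contributes the atom $R(t_f(\seq x),f(\seq x))$.
The \emph{parent} $t_f(\seq x)$ is either a variable of $\seq x$ or a term $g(\seq x)$, where $g$ was introduced further out.
A \emph{base literal} has one of the forms
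\[
\neg R(s,t),\qquad s\noeq t,\qquad R(t_f(\seq s),f(\seq s)).
\]
We call $s\noeq t$ a \emph{constraint} and identify it with $t\noeq s$.
A \emph{clause} is a finite set of base literals and literals $X(t)$, $\neg X(t)$, read as a universally closed disjunction.
Clause sets are finite.
The members of $N_\varphi$ are clauses in this sense, and the rules below preserve this form.

\section{The SCAN Algorithm}\label{sec:scan}

We follow the standard calculus~\cite{GSS08}, reproduced in~\cite[Section~9.2]{Wer25}, with the terminology of~\cite{AHS25}.
Its inferences are \emph{resolution}, between two distinct clauses renamed apart, and \emph{factoring}:
\[
\frac{C\lor X(s)\qquad C'\lor\neg X(t)}{s\noeq t\lor C\lor C'}
\qquad\qquad
\frac{C\lor X(s)\lor X(t)}{s\noeq t\lor C\lor X(s)}.
\]
\emph{Variable elimination} replaces $x\noeq t\lor C$ by the equivalent clause $C[x\leftarrow t]$, provided $x$ is not a proper subterm of $t$.
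A clause $S$ \emph{subsumes} $C$ if $S\sigma\subseteq C$ for a substitution $\sigma$ that identifies no two literals of $S$.
A clause is \emph{redundant} in $N$ if, after zero or more variable eliminations, it contains a complementary pair of literals or is subsumed by a member of $N$.
Implementations may use more generous criteria, which only makes success easier.

A \emph{pointed clause} $P=\underline L\lor C$ is a clause with a designated literal $L$ whose predicate is a variable.
It is \emph{purified} in $N$ if all its resolvents upon $L$ with members of $N$, and all its factors upon $L$, are redundant in $N$.
A \emph{derivation} is a finite sequence of clause sets connected by steps of three kinds:
\begin{enumerate}[(i)]
\item adding the conclusion of an inference, eliminating a variable, or deleting a clause that is redundant in the remaining set;
\item \emph{extended purity deletion}: deleting all clauses containing $X$, if each of them contains $X$ positively or each of them contains $X$ negatively;
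\item \emph{purified clause deletion}: passing from $N\uplus\{P\}$ to $N$, if $P$ is purified in $N$.
\end{enumerate}
The last stage of SCAN must recognize the result as a Skolem form.

\begin{definition}\label{def:unsk}
A clause set without predicate variables is \emph{unskolemizable} if it is equivalent to a sentence $\Theta$ of the following kind.
The sentence is built from base literals, $\top$ and $\bot$ by $\land$, $\lor$ and $\forall$, with distinct bound variables.
Each Skolem symbol $f$ of positive arity in $\Theta$ \emph{belongs to} a quantifier $\forall x$ of $\Theta$.
This means that $f$ always occurs with the same argument list, which enumerates $x$ and the variables bound above it, in some order and without repetition.

SCAN \emph{succeeds} on $\varphi$ if there is a derivation from $N_\varphi$ to an unskolemizable clause set.
\end{definition}

To undo the Skolemization, replace each $f(\seq x)$ by a variable that is existentially quantified directly after the quantifier to which $f$ belongs, and quantify the constants in front.
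The negation of this sentence is the computed frame condition.

\section{A Counterexample to the Conjecture}\label{sec:neg}

Let $\delta=\Box\Dia\top$, which says that no successor is a dead end, and let $\varepsilon=\delta\land\Dia\delta\land\Dia\neg\delta$.
We put $\varphi_i=\neg\psi_i$, where
\begin{align*}
\psi_1={}&\delta\land\Dia(\delta\land p)\land
 \Dia\bigl(\neg\delta\land\Box(p\to\Dia q)\land(\Dia(p\land q)\to\Box(q\to p))\bigr),\\
\psi_2={}&\delta\land\Dia(\delta\land r)\land{}\\
&\Dia\bigl(\neg\delta\land\Box(r\to p)\land\Box(p\to\Dia q)\land(\Dia(r\land q)\to\Box(q\to p))\bigr).
\end{align*}
Substituting $p$ for $r$ in $\psi_2$ gives a formula equivalent to $\psi_1$.
The counterexample is $\varphi_1$, and we will use $\varphi_2$ for variants of the calculus.

\begin{lemma}\label{lem:incomplete}
For $i=1,2$, the formulas $\varphi_i$ and $\neg\varepsilon$ are valid in the same Kripke frames, but $\neg\varepsilon\notin\KK\oplus\varphi_i$.
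\end{lemma}
\begin{proof}
Clearly $\psi_i$ implies $\varepsilon$.
Conversely, let $\varepsilon$ hold at a point $u$.
Choose a successor $a$ of $u$ satisfying $\delta$.
Since $\delta$ holds at $u$, the point $a$ has a successor $a'$.
Make $p$ and $r$ true exactly at $a$, and $q$ exactly at $a'$.
Then $r\to p$ and $p\to\Dia q$ hold everywhere.
If $a\neq a'$, then $p\land q$ and $r\land q$ hold nowhere.
If $a=a'$, then $q\to p$ holds everywhere.
In either case $\psi_i$ holds at $u$.

Now let $\mathfrak G$ have the points $\N\cup\{\infty,u,v\}$ and the successor sets
\begin{gather*}
R[u]=\{v,\infty\},\qquad R[v]=\N\cup\{\infty\},\\
R[\infty]=\{\infty\},\qquad R[n+1]=\{n\},\qquad R[0]=\emptyset.
\end{gather*}
Its clopen sets are the finite sets without $\infty$ and their complements.
This is a Stone space, the successor sets are closed, and $\Dia$ preserves clopen sets.
So $\mathfrak G$ is descriptive.
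The formula $\varepsilon$ holds at $u$.
It holds nowhere else, since it requires two successors and $\delta$ fails at $v$.

Suppose $\psi_2$ holds at $u$ under an admissible valuation.
Then $r$ holds at $\infty$, and the last conjunct is witnessed by $v$.
Hence $p$ holds at $\infty$, and so does $q$, because $\infty$ is its own only successor.
Thus $v$ satisfies $\Dia(r\land q)$, and $q\to p$ holds throughout $\N$.
By admissibility, $p$ holds at some natural number.
Let $n$ be the least one.
From $p\to\Dia q$ we get that $n>0$ and that $q$ holds at $n-1$.
Then $p$ holds at $n-1$, a contradiction.

So $\mathfrak G$ validates $\varphi_2$, and hence $\varphi_1$, but it refutes $\neg\varepsilon$.\qed
\end{proof}

\begin{theorem}\label{thm:neg}
SCAN succeeds on $\varphi_1$, and $\KK\oplus\varphi_1$ is Kripke incomplete.
In particular, conjecture~\eqref{conj} is false.
\end{theorem}
\begin{proof}
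By Lemma~\ref{lem:incomplete} it remains to give a derivation.
The clauses of $N_{\varphi_1}$ without predicate variables form the set $N_0$ consisting of
\begin{gather*}
R(w,a),\qquad R(w,b),\qquad R(b,c),\qquad \neg R(c,x),\\
\neg R(w,x)\lor R(x,g(x)),\qquad \neg R(a,x)\lor R(x,h(x)).
\end{gather*}
Write $X,Y$ for $p,q$ and $B(t)$ for $R(b,t)$, and abbreviate
\begin{align*}
C_1(x)&=\neg B(x)\lor\neg X(x)\lor\neg Y(x),\\
C_2(y)&=\neg B(y)\lor\neg Y(y)\lor X(y),\\
E_1(x)&=\neg B(x)\lor\neg X(x)\lor\neg B(f(x))\lor\neg X(f(x)),\\
E_2(y)&=\neg B(y)\lor\neg X(y)\lor\neg B(f(y))\lor X(f(y)).
\end{align*}
The other clauses of $N_{\varphi_1}$ are
\begin{align*}
&(1)\ X(a), &&(2)\ \neg B(x)\lor\neg X(x)\lor R(x,f(x)),\\
&(3)\ \neg B(x)\lor\neg X(x)\lor Y(f(x)), &&(4)\ C_1(x)\lor C_2(y).
\end{align*}
We eliminate variables eagerly.
No clause will have two positive literals with a predicate variable, so there are no factors.

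\emph{Step 1.} Designate $Y(f(x))$ in (3).
Resolution with it turns $C_i$ into $E_i$.
We add $E_1(x)\lor C_2(y)$, $C_1(x)\lor E_2(y)$ and
\[
(5)\ E_1(x)\lor E_2(y).
\]
Now (3) is purified and is deleted.
The three clauses containing $\neg Y$ have no partner left for this literal and are deleted as well.
This leaves $N_0$, (1), (2) and (5).

\emph{Step 2.} Designate $\neg X(x)$ in (5).
Its resolvent with (1) is
\[
(6)\ \neg B(a)\lor\neg B(f(a))\lor\neg X(f(a))\lor E_2(y).
\]
Its resolvent with (6) inherits the first three literals of (6), and it inherits $E_2(y)$ from (5).
So it is subsumed by (6), and we delete (5).

\emph{Step 3.} Designate $\neg X(y)$ in (6).
The only partner is (1), and the resolvent contains both $\neg X(f(a))$ and $X(f(a))$.
We delete (6).

\emph{Step 4.} The resolvent of (1) and (2) is equivalent to
\[
(7)\ x\noeq a\lor\neg B(x)\lor R(x,f(x)).
\]
After adding it, we delete (1) and then (2).

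In $N_0\cup\{(7)\}$ the symbols $f,g,h$ occur only with the argument $x$.
So the result is unskolemizable, with a single universal quantifier.\qed
\end{proof}

\begin{example}\label{ex:loss}
Reading this derivation backwards shows where canonicity is lost.
The construction of~\cite{AHS25} gives the witness $\lambda x.\,x\simeq a$ for $X$.
On $\mathfrak G$ we must take $a=\infty$ and $b=v$, so this witness is not clopen.
Let $f(n+1)=n$ and $f(\infty)=\infty$.
Clauses (1) and (2) still have the clopen solution $X=\{1,2,\dots\}\cup\{\infty\}$.
Restoring (6) forces $X\cap R[v]$ to be closed under $f$, and then no clopen solution remains.
\end{example}

\section{Admissible Witnesses from SCAN Derivations}\label{sec:pos}

We now restrict purified clause deletion so that the loss in Example~\ref{ex:loss} cannot occur.

\begin{definition}\label{def:plain}
Let $P=\underline{\neg X(s)}\lor C$ and $S=X(t)\lor C'$ have no common variables.
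Their \emph{plain resolvent} upon $X(t)$ is
\[
\begin{cases}
C[s\leftarrow t]\lor C' &\text{if $s$ is a variable,}\\
C\lor C'[t\leftarrow s] &\text{if $t$ is a variable and $s$ is not,}\\
s\noeq t\lor C\lor C' &\text{otherwise.}
\end{cases}
\]
We call $P$ \emph{plainly purified} in $N$ if each plain resolvent of $P$ with a member of $N$ is subsumed by a member of $N$ or contains a complementary pair whose predicate is not $X$.
The definitions for a positive designated literal are dual.

A \emph{plain step} is a step between equivalent clause sets, an extended purity deletion, or a step from $N\uplus\{P\}$ to $N$ with $P$ plainly purified in $N$.
A \emph{plain derivation} is a finite sequence of plain steps.
\end{definition}

The purity test is thus restricted in two ways: it may not use tautologies on $X$, and it may eliminate only the newly created constraint.
The second restriction is automatic if variables are always eliminated eagerly.
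Indeed, substitution preserves both being a non-variable term and being a proper subterm, so it cannot make an inherited constraint eliminable.
No factors are required, and $P$ may contain $X$ with both signs.

\begin{theorem}\label{thm:pos}
If there is a plain derivation from $N_\varphi$ to an unskolemizable clause set, then $\varphi$ is elementary and canonical.
\end{theorem}

The proof rests on three lemmas.
The first says that plain derivations are correct.

\begin{lemma}\label{lem:correct}
If there is a plain step from $N$ to $N'$, then $\exists\seq X\,N$ and $\exists\seq X\,N'$ are equivalent.
\end{lemma}

For canonicity we run the derivation backwards, as in~\cite{AHS25}, but with clopen valuations $V_i\models N_i$ in place of predicate expressions:
\[
\begin{array}{ccccccc}
N_\varphi&\longrightarrow&N_1&\longrightarrow&\cdots&\longrightarrow&N_m\\[.2em]
V_0&\longleftarrow&V_1&\longleftarrow&\cdots&\longleftarrow&V_m.
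\end{array}
\]
This needs Skolem functions that respect the topology.

\begin{definition}
A \emph{Stone structure} $\M$ consists of a Stone space $M$, a clopen set $T\subseteq M$, a closed relation $R\subseteq M\times T$, and continuous interpretations of the Skolem symbols such that, for $f\neq w$,
\[
R(t_f(\seq m),f(\seq m))\quad\text{iff}\quad f(\seq m)\in T.
\]
\end{definition}

In a Stone structure every base literal defines an open set.
Unskolemizability is what lets us pass to such a structure.

\begin{lemma}[Continuous Skolem functions]\label{lem:skolem}
Let $(W,R)$ be a countably based descriptive frame and let $N^\ast$ be unskolemizable.
Suppose $N^\ast$ holds in an expansion of $(W,R)$ with $w=u_0$.
Then $N^\ast$ holds in a Stone structure $\M$ with $w^\M\in T$ such that $(T,R^\M\cap T^2,w^\M)$ is isomorphic to $(W,R,u_0)$ by a homeomorphism.
\end{lemma}

\begin{lemma}[Admissible witness preservation]\label{lem:witness}
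Let $\M$ be a Stone structure, and suppose there is a plain step from $N$ to $N'$.
If a clopen valuation on $\M$ satisfies $N'$, then a clopen valuation satisfies $N$.
\end{lemma}

The idea behind Lemma~\ref{lem:witness} is as follows.
To restore $\underline{\neg X(s)}\lor C$, the construction of~\cite{AHS25} removes from $X$ the points at which the clause fails, and repeats this $\omega$ times.
We remove whole blocks of a fine clopen partition instead, so the process stops at a clopen set.
If the result violated another clause, resolution and subsumption would trace the violation back through the stages to the original valuation.
Each stage introduces a small error, and the number of stages grows with the partition.
The work lies in ordering the resolution steps so that these errors do not accumulate.

\begin{example}
Let $\neg\varphi$ be built by $\land$ and $\Dia$ from negative formulas and formulas $\Box^n p$, as in Sahlqvist's theorem.
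A clause coming from $\Box^n p$ has just one literal with a predicate variable.
It therefore has finitely many iterated plain resolvents, and we can add them all and delete it.
When all these clauses are gone, extended purity deletion applies.
By Lemma~\ref{lem:correct}, the result is equivalent to the Skolem form of $\neg\varphi$ with the minimal valuation substituted, which has the form required in Definition~\ref{def:unsk}.
So Theorem~\ref{thm:pos} applies to $\varphi$.
\end{example}

\section{Discussion and Future Work}\label{sec:disc}

\subsubsection{Both restrictions are needed.}
The derivation for $\varphi_1$ is plain except for the tautology on $X$ in Step~3.
The following result shows that the other restriction cannot be dropped either.
It also refutes~\eqref{conj} for versions of SCAN that factor literals of both signs.

\begin{proposition}\label{prop:second}
SCAN succeeds on the non-canonical formula $\varphi_2$ without using tautologies as a redundancy criterion, even if factors upon negative literals must also be redundant.
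\end{proposition}

By Theorem~\ref{thm:pos}, no plain derivation succeeds on $\varphi_1$ or $\varphi_2$.
An implementation need not give up such inputs.
It can use the unrestricted test and report canonicity whenever its run turns out to be plain.

\subsubsection{Other versions of SCAN.}
Our results concern the calculus.
We make no claim about the run that the search heuristics of a particular implementation would choose.
One can also exclude both derivations above by demanding negative factoring and eager variable elimination together.
This version still fails~\eqref{conj} if clausification may merge existential quantifiers across a disjunction (Appendix~\ref{app:shared}).
We have not decided the remaining case.

\begin{problem}
Does~\eqref{conj} hold if each diamond has its own Skolem symbol, variables are eliminated eagerly, and factors of both signs must be redundant?
\end{problem}

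\subsubsection{Canonicity for DLS.}
DLS may undo and redo Skolemization between the elimination of two predicate variables.
It would be interesting to know whether Lemmas~\ref{lem:skolem} and~\ref{lem:witness} can be applied in alternation to extend the result of~\cite{Con06} to several variables.

\section{Conclusion}

A successful run of SCAN does not imply canonicity, or even Kripke completeness.
A successful plain run implies both.
The difference lies in the test for deleting a clause, and it becomes visible when witnesses are traced backwards through the derivation.
With this test restricted, SCAN proves completeness theorems as well as correspondence results.

\appendix

\section{Proof of the Canonicity Theorem}

We derive Theorem~\ref{thm:pos} from Lemmas~\ref{lem:correct}, \ref{lem:skolem} and~\ref{lem:witness}, which are proved in the next three sections.

\begin{proof}[of Theorem~\ref{thm:pos}]
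Let the derivation end in $N^\ast$.
By Lemma~\ref{lem:correct}, $\exists\seq X\,N_\varphi$ is equivalent to $N^\ast$.
So a Kripke frame refutes $\varphi$ iff it has an expansion satisfying $N^\ast$.
This is a first-order condition because $N^\ast$ is unskolemizable.

Let $(W,R)$ be a countably based descriptive frame, and suppose that an arbitrary valuation refutes $\varphi$ at $u_0$.
Then $N^\ast$ holds in an expansion with $w=u_0$.
Take $\M$ from Lemma~\ref{lem:skolem}.
Every clopen valuation on $\M$ satisfies $N^\ast$.
Applying Lemma~\ref{lem:witness} to the steps in reverse order gives a clopen valuation satisfying $N_\varphi$, and this valuation refutes $\varphi$ at $w^\M$.
Since $R^\M\subseteq M\times T$, the set $T$ is a generated subframe.
Restricting to $T$ gives an admissible valuation on $(W,R)$ that refutes $\varphi$ at $u_0$.

The canonical descriptive frame of $\KK\oplus\varphi$ over countably many variables is countably based and validates $\varphi$.
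By the previous paragraph, its Kripke frame validates $\varphi$.
This frame refutes every non-theorem, so $\KK\oplus\varphi$ is the logic of the first-order definable class of all Kripke frames for $\varphi$.
Theorem~\ref{thm:fine} now applies.\qed
\end{proof}

\section{Correctness of Plain Derivations}\label{app:correct}

Lemmas~\ref{lem:correct} and~\ref{lem:witness} share the following preparation.
The premise of a plain step entails its conclusion, so in both lemmas we have to transport a valuation backwards.
For a step between equivalent sets we keep the valuation.
For an extended purity deletion we interpret $X$ as the whole domain or as the empty set, both of which are clopen in a Stone structure.

This leaves a step from $N\uplus\{P\}$ to $N$ with $P$ plainly purified in $N$.
Replacing $X$ by its complement if necessary, we may assume $P=\underline{\neg X(s)}\lor C$.
We rename $P$ apart from the members of $N$.
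Fix a structure with domain $M$ and a valuation $V$ satisfying $N$.

A term $t$ is a \emph{head} of a clause if $X(t)$ is one of its literals.
The other literals form the \emph{body}, except that the designated literal is not part of the body of $P$.
\emph{Bodies are always evaluated under $V$.}
Assignments are extended to terms as usual.
Let $k$ be the number of heads of $P$.
Put $K_0=M\setminus V(X)$ and, for $F\subseteq M$,
\[
\Gamma(F)=K_0\cup\{\beta(s)\mid\beta\text{ falsifies the body of $P$ and maps its heads into }F\}.
\]
The operator $\Gamma$ is monotone.
The complement of its least fixed point is the witness of~\cite{AHS25}; see~\cite{AHS26} for a presentation by fixed points.
Call $F$ \emph{safe} if no assignment falsifies the body of a clause in $N$ while mapping all heads of that clause into $F$.
The set $K_0$ is safe because $V$ satisfies $N$.

\begin{lemma}\label{lem:safe}
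If $F$ is safe and $\Gamma(F)\subseteq F$, then changing $V(X)$ to $M\setminus F$ gives a valuation satisfying $N\cup\{P\}$.
\end{lemma}
\begin{proof}
Since $K_0\subseteq F$, the value of $X$ shrinks, so true body literals remain true.
Consider an assignment that falsifies the body of a clause under $V$.
If the clause is in $N$, some head is mapped outside $F$, by safety.
If the clause is $P$, either some head is mapped outside $F$ or $s$ is mapped into $\Gamma(F)\subseteq F$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:correct}]
Let $F=\bigcup_i\Gamma^i(K_0)$.
As $P$ has finitely many heads, $\Gamma(F)\subseteq F$.
The rank of $m\in F$ is the least $i$ with $m\in\Gamma^i(K_0)$.

Suppose $S\in N$ and an assignment $\alpha$ show that $F$ is not safe.
Choose them to minimize the sum of $(k+1)^{\mathrm{rank}(\alpha(t))}$ over the heads $t$ of $S$.
Since $K_0$ is safe, some head $t$ has positive rank.
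So there is an assignment $\beta$ with $\beta(s)=\alpha(t)$ that falsifies the body of $P$ and gives its heads smaller ranks.
Together, $\alpha$ and $\beta$ falsify the body of the plain resolvent $Q$ upon $X(t)$ and map its heads into $F$, with a smaller sum.

In particular, the body of $Q$ has no complementary pair.
Hence some $S'\in N$ subsumes $Q$ by a substitution $\sigma$.
This substitution maps the body into the body and the heads injectively to heads.
Composing the assignment with $\sigma$ therefore contradicts minimality.
Thus $F$ is safe, and Lemma~\ref{lem:safe} applies.\qed
\end{proof}

\section{Admissible Witness Preservation}

We prove Lemma~\ref{lem:witness}, keeping the notation of Appendix~\ref{app:correct}.
The structure is now a Stone structure and $V$ is clopen.
If $V$ satisfies $P$ we are done, so assume it does not.
Then $s$ is not a head of $P$, and every ground head of $P$ has its value in $K_0$.

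Call $F$ \emph{stable} if it is clopen and $\Gamma(F)\subseteq F$.
By Lemma~\ref{lem:safe}, it suffices to find a safe stable set.
The stable sets include $M$ and are closed under finite intersections.
Let $K$ be the intersection of all of them.

\begin{lemma}\label{lem:K}
$K\subseteq\Gamma(K)$.
\end{lemma}
\begin{proof}
The assignments to the variables of $P$ that falsify its body form a compact set.
Hence $\Gamma$ maps closed sets to closed sets.

Let $m\notin\Gamma(K)$, so that $m\notin K_0$.
For stable $F$, consider the assignments that falsify the body of $P$, map its heads into $F$ and map $s$ to $m$.
These sets of assignments are closed and downward directed, and their intersection is empty.
So one of them is empty, that is, $m\notin\Gamma(F)$ for some stable $F$.
Choose a clopen $U\supseteq\Gamma(F)$ with $m\notin U$.
Then $\Gamma(F\cap U)\subseteq\Gamma(F)\subseteq F\cap U$.
So $F\cap U$ is stable and $m\notin K$.\qed
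\end{proof}

\subsection{Choice of the Partitions}

A \emph{partition} will be a finite clopen partition of $M$ in which $T$ and the sets $V(Y)$, for $Y$ in $\seq X$, are unions of blocks.
We write $m\sim_\pi m'$ if $m$ and $m'$ are in the same block of $\pi$.
For any map $e$ from terms to $M$, the following body literals are called \emph{$\pi$-false under $e$}:
\begin{itemize}
\item $Y(r)$ if $e(r)\notin V(Y)$, and $\neg Y(r)$ if $e(r)\in V(Y)$;
\item $r\noeq r'$ if $e(r)\sim_\pi e(r')$;
\item $\neg R(r,r')$ if some edge leads from the block of $e(r)$ to the block of $e(r')$;
\item a base literal $R(r,r')$ if $e(r')\notin T$.
\end{itemize}
These conditions depend only on the $\pi$-blocks of the values of the arguments.
A literal that is false under an assignment is $\pi$-false under it.
Two complementary literals are never both $\pi$-false; for $R$-literals this uses $R\subseteq M\times T$.

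Fix a partition $\pi$ with the following property.
\begin{enumerate}[(A)]
\item No assignment makes the body of a clause in $N$ $\pi$-false while mapping all its heads into $K_0$.
\end{enumerate}
To see that $\pi$ exists, consider one clause.
The offending assignments form a closed set, which shrinks as $\pi$ is refined.
Since $R$ is closed and clopen sets separate points, an assignment offending for all $\pi$ would falsify the clause under $V$.
By compactness, some partition has no offending assignment.
Take a common refinement over the clauses of $N$.

For a partition $\rho$, a \emph{$\rho$-evaluation} is a map $e$ from terms to $M$ such that
\[
e(f(r_1,\dots,r_j))\sim_\rho f^\M(e(r_1),\dots,e(r_j))
\]
for all non-variable terms, including constants.
Every assignment is a $\rho$-evaluation.
Let $d$ bound the depth of the terms in $N\cup\{P\}$, with variables and constants of depth $0$.
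Let $G$ be the finite set of ground subterms of $P$.
Choose a stable set $F_0$ that omits all values of terms in $G$ that lie outside $K$.

Fix a refinement $\rho$ of $\pi$ such that $F_0$ is a union of blocks and the following holds.
\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item If $r$ has depth at most $d$, and $e,e'$ are $\rho$-evaluations with $e(x)\sim_\rho e'(x)$ for all variables $x$ of $r$, then $e(r)\sim_\pi e'(r)$.
\end{enumerate}
For this, let $\pi_0=\pi$.
By continuity and compactness, $\pi_i$ has a refinement $\pi_{i+1}$ such that each of the finitely many Skolem functions maps componentwise $\pi_{i+1}$-equivalent tuples to $\pi_i$-equivalent points.
Let $\rho$ refine $\pi_d$.
Induction on $j$ shows that $e$ and $e'$ give $\pi_{d-j}$-equivalent values to the subterms of $r$ of depth at most $j$.
This proves (B).

\subsection{The Witness}

Let $K_{i+1}$ be the union of the $\rho$-blocks that meet $\Gamma(K_i)$.
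The sequence $K_0\subseteq K_1\subseteq\cdots$ becomes constant at some $F=K_n$, and $F$ is stable.
By induction $K_i\subseteq F_0$, so $K\subseteq F\subseteq F_0$.
The \emph{rank} of $m\in F$ is the least $i$ with $m\in K_i$.
We record two facts.
\begin{enumerate}[(A)]\setcounter{enumi}{2}
\item If $m$ has rank $i>0$, then some assignment $\beta$ with $\beta(s)\sim_\rho m$ falsifies the body of $P$ and maps its heads into $K_{i-1}$.
\item If $t\in G$ has its value $m$ in $F\setminus K_0$, then some assignment $\beta$ with $\beta(s)=m$ falsifies the body of $P$ and maps its heads into $F$.
\end{enumerate}
Fact (C) follows from the definition of $K_i$, since $K_0$ is a union of blocks.
In (D) we have $m\in K$ by the choice of $F_0$, so Lemma~\ref{lem:K} applies.

It remains to prove that $F$ is safe.
A \emph{violation} is a pair $(S,e)$ of a clause and a $\rho$-evaluation such that
\begin{itemize}
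\item $e$ makes the body of $S$ $\pi$-false and maps its heads into $F$;
\item $e$ gives every term in $G$ its true value;
\item if $s$ is not a variable, then $e$ is an assignment.
\end{itemize}
A head $t$ is \emph{active} if $e(t)\notin K_0$.
Its \emph{height} is
\[
h(t)=\begin{cases}
n+1+d-\mathrm{depth}(t)&\text{if $s$ is a variable, $t\in G$ and $t$ is active,}\\
\mathrm{rank}(e(t))&\text{otherwise.}
\end{cases}
\]
The \emph{weight} of the violation is the sum of $(k+1)^{h(t)}$ over the heads of $S$.
It decreases when one head is replaced by at most $k$ heads of smaller height.

\begin{lemma}[Descent]\label{lem:descent}
If $(S,e)$ is a violation with $S\in N$, then there is a violation $(Q,e')$ of smaller weight in which $Q$ is a plain resolvent of $P$ and $S$.
\end{lemma}

This lemma suffices, as we show before proving it.

\begin{proof}[of Lemma~\ref{lem:witness}]
If $F$ is not safe, there is a violation $(S,e)$ with $S\in N$.
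Choose one of least weight and take $(Q,e')$ from Lemma~\ref{lem:descent}.
The body of $Q$ is $\pi$-false, so it has no complementary pair.
Hence some $S'\in N$ subsumes $Q$ by a substitution $\sigma$.

Put $e''(r)=e'(r\sigma)$.
This is a $\rho$-evaluation, it agrees with $e'$ on $G$, and it is an assignment if $e'$ is.
So $(S',e'')$ is a violation.
The heads $t$ of $S'$ are mapped injectively to heads $t\sigma$ of $Q$, and the height of $t$ is at most that of $t\sigma$.
Indeed, if $t\in G$ then $t\sigma=t$.
Otherwise the height of $t$ is the rank of $e'(t\sigma)$, and a height is never below the corresponding rank.
Thus $(S',e'')$ has smaller weight than $(S,e)$, a contradiction.
So $F$ is safe, and Lemma~\ref{lem:safe} gives the required clopen valuation.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:descent}]
The clause $S$ has an active head.
Otherwise, by (B), the assignment that agrees with $e$ on variables would contradict (A).

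\smallskip\noindent\emph{Case 1: $s$ is not a variable.}
Here $e$ is an assignment and heights are ranks.
Choose an active head $t$, taking a non-variable one if possible.
Take $\beta$ from (C) for $e(t)$, and let $Q$ be the plain resolvent upon $X(t)$.
Let $e'$ be an assignment that agrees with $e$ on the variables of $S$ and with $\beta$ on those of $P$.
The body literals of $Q$ that come from $P$ are false.
The heads that come from $P$ have smaller rank than $e(t)$.

If $t$ is not a variable, the literals from $S$ are unchanged, and the new constraint $s\noeq t$ is $\pi$-false because $\beta(s)\sim_\rho e(t)$.

If $t$ is a variable, the literals from $S$ are evaluated as if the value of $t$ had been moved to $\beta(s)$, within its $\rho$-block.
By (B), the body stays $\pi$-false and inactive heads stay inactive.
The other active heads are variables different from $t$, so they keep their values.

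In both situations $(Q,e')$ is a violation of smaller weight.

\smallskip\noindent\emph{Case 2: $s$ is a variable $y$.}
Choose an active head $t$ of maximal depth.
If $t\in G$, take $\beta$ from (D).
Otherwise take $\beta$ from (C) for $e(t)$.
In both situations $\beta(y)\sim_\rho e(t)$.
Let $Q$ be the plain resolvent upon $X(t)$, and write $\hat r$ for $r[y\leftarrow t]$.
Define $e'$ by
\begin{enumerate}[(a)]
\item $e'(\hat r)=\beta(r)$ for every subterm $r$ of $P$;
\item $e'(r)=e(r)$ for every $r\neq t$ that is a variable of $S$ or a subterm of an active head of $S$.
\end{enumerate}
Give the remaining variables arbitrary values.
For all remaining terms put $e'(f(\seq r))=f^\M(e'(\seq r))$ recursively.

\emph{The map $e'$ is well defined.}
Suppose $\hat r_1=\hat r_2$ for distinct subterms $r_1,r_2$ of $P$.
At a topmost position where they differ, one has $y$ and the other has a term $r\neq y$ with $\hat r=t$.
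This term cannot contain $y$, since $\hat r$ would then be deeper than $t$.
So $t=r$ occurs in both $P$ and $S$, and hence $t\in G$.
Then $\beta(y)$ is the true value of $t$, which gives $\beta(r_1)=\beta(\hat r_1)=\beta(\hat r_2)=\beta(r_2)$.

Next suppose that a term $\hat r$ from (a) also falls under (b).
If $r$ contained $y$, then $t$ would be a proper subterm of an active head, contrary to its choice.
So $\hat r=r$ occurs in both $P$ and $S$ and lies in $G$.
Both rules give it its true value.

\emph{The map $e'$ is a $\rho$-evaluation.}
If $r$ is a non-variable subterm of $P$, the arguments of $\hat r$ fall under (a), and the required relation holds with equality.
The arguments of a term under (b) again fall under (b), because $t$ is not a proper subterm of an active head.
For these terms the relation is inherited from $e$.
If $t=f(\seq r)$, its arguments fall under (b), and
\[
e'(t)=\beta(y)\sim_\rho e(t)\sim_\rho f^\M(e'(\seq r)).
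\]
For all other terms the relation holds by construction.
By (a), $e'$ is exact on $G$.

\emph{The pair $(Q,e')$ is a violation of smaller weight.}
The maps $e$ and $e'$ give $\rho$-equivalent values to the variables of $S$.
By (B), the body of $S$ stays $\pi$-false and its inactive heads stay inactive.
By (b), its active heads other than $t$ keep their values, and so their heights.
By (a), the body literals that come from $P$ are $\pi$-false, and each head $r$ of $P$ gives a head $\hat r$ with value $\beta(r)\in F$.
It remains to check $h(\hat r)<h(t)$.
\begin{itemize}
\item If $r$ is ground, its value is in $K_0$, so $h(\hat r)=0<h(t)$.
\item If $r$ is not ground and $t\notin G$, then $\hat r$ contains $t$ or a variable, so $\hat r\notin G$.
Both heights are ranks, and (C) applies.
\item If $r$ is not ground and $t\in G$, then $h(t)>n$.
If $\hat r\notin G$ or $\hat r$ is inactive, then $h(\hat r)\leq n$.
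Otherwise $\hat r$ is ground, so $r$ contains $y$.
As $y$ is not a head of $P$, the term $\hat r$ is deeper than $t$ and has smaller height.\qed
\end{itemize}
\end{proof}

\section{Continuous Skolem Functions}

We need a special case of Michael's selection theorem~\cite{Mic56}, which has a short direct proof.

\begin{lemma}\label{lem:select}
Let $(W,R)$ be a countably based descriptive frame and let $R(u_1,v_1)$.
There is a continuous $\gamma\colon W\to W$ with $\gamma(u_1)=v_1$ such that $R(u,\gamma(u))$ for all $u\in\Dia W$.
\end{lemma}
\begin{proof}
Let $A_0,A_1,\dots$ enumerate the clopen sets containing $v_1$.
For $u\in\Dia W$, put $U_0(u)=W$ and
\[
U_{i+1}(u)=\begin{cases}
U_i(u)\cap A_i&\text{if }u\in\Dia(U_i(u)\cap A_i),\\
U_i(u)\setminus A_i&\text{otherwise.}
\end{cases}
\]
By induction, $U_i(u)$ is clopen, meets $R[u]$, and is a locally constant function of $u$.
The intersection of the $U_i(u)$ meets $R[u]$ by compactness.
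It has only one point, since the $A_i$ separate points.
Call this point $\gamma(u)$.
Whether $\gamma(u)\in A_i$ is determined by $U_{i+1}(u)$, so $\gamma$ is continuous.
Every $U_i(u_1)$ contains $v_1$, so $\gamma(u_1)=v_1$.
Outside the clopen set $\Dia W$, let $\gamma$ be constant.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:skolem}]
Take $\Theta$ from Definition~\ref{def:unsk}.
Call $f$ \emph{linked} if the positive literal $R(t_f(\seq x),f(\seq x))$ occurs in $\Theta$.
If such an $f$ has positive arity and its parent is $g(\seq x)$, then $g$ belongs to the same quantifier as $f$.

A \emph{flagged interpretation} of $f$ consists of a function into $W$ and a function $\ell_f$ into $\{0,1\}$ with the same arguments.
We evaluate $\Theta$ under flagged interpretations by reading the positive literal of $f$ as $\ell_f(\seq x)=1$.
In the given expansion, set $\ell_f(\seq m)=1$ iff $f$ is linked and $R(t_f(\seq m),f(\seq m))$.
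This gives a flagged interpretation $I$ under which $\Theta$ is true.
A flagged interpretation of the symbols belonging to one quantifier is \emph{good} if all its functions are continuous and
\begin{equation}\label{eq:good}
\ell_f(\seq m)=1\quad\text{implies that $f$ is linked and } R(t_f(\seq m),f(\seq m)).\tag{$\dagger$}
\end{equation}

\emph{Local choices.}
For every quantifier and every assignment $\seq m$ to its variable and those above it, there is a good interpretation that agrees with $I$ at $\seq m$.
To construct it, treat parents before their children.
If the flag of $f$ at $\seq m$ is $0$ in $I$, use a constant function and the constant flag $0$.
Otherwise, Lemma~\ref{lem:select} gives a map $\gamma$ that sends the value of $t_f$ at $\seq m$ to that of $f$.
Interpret $f$ as $\gamma\circ t_f$, and let its flag be $1$ exactly where the value of $t_f$ is in $\Dia W$.

\emph{Gluing.}
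We prove the following claim by induction on the subformula $\chi$ of $\Theta$.
Let $\chi$ be true under $I$ at an assignment $\seq m$ to the variables bound above $\chi$.
Suppose the constants and the symbols belonging to quantifiers above $\chi$ have continuous flagged interpretations that agree with $I$ at $\seq m$.
Then there are good interpretations for the quantifiers in $\chi$ that make $\chi$ true on a neighbourhood of $\seq m$.

This holds for literals, $\top$ and $\bot$, which define open sets.
For a conjunction, the two conjuncts contain different quantifiers, and we intersect the two neighbourhoods.
For a disjunction, apply the hypothesis to a true disjunct, and use constant functions with flag $0$ in the other.

Let $\chi=\forall x\,\chi'$.
For each $v\in W$, make a local choice for $\forall x$ at $(\seq m,v)$ and apply the hypothesis to $\chi'$.
This gives good interpretations $J_v$ for all quantifiers in $\chi$ that make $\chi'$ true on a clopen neighbourhood $U_v\times A_v$ of $(\seq m,v)$.
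Finitely many $A_v$ cover $W$, and we shrink them to a clopen partition.
Every symbol interpreted by the $J_v$ has $x$ among its arguments.
Interpret it by $J_v$ whenever that argument lies in the part obtained from $A_v$.
The result is continuous and satisfies~\eqref{eq:good}.
It makes $\chi$ true on the intersection of the finitely many $U_v$.
This proves the claim.

Apply the claim to $\Theta$, with all constants interpreted as in $I$.
Give the symbols of positive arity that are absent from $\Theta$ constant values and flag $0$.
We obtain a continuous flagged interpretation of all symbols that satisfies $\Theta$ and~\eqref{eq:good}.
Finally, change the flag of $w$, which $\Theta$ does not use, to $1$.

\emph{Removing the flags.}
Let $M=W\times\{0,1\}$ and $T=W\times\{1\}$, and let $\mathrm{pr}\colon M\to W$ be the projection.
Define
\begin{gather*}
R^\M(m,m')\quad\text{iff}\quad m'\in T\text{ and }R(\mathrm{pr}\,m,\mathrm{pr}\,m'),\\
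f^\M(\seq m)=\bigl(f(\mathrm{pr}\,\seq m),\ \ell_f(\mathrm{pr}\,\seq m)\bigr).
\end{gather*}
The relation is closed, the functions are continuous, and $\mathrm{pr}$ commutes with them.
By~\eqref{eq:good}, for $f\neq w$ the atom $R^\M(t_f(\seq m),f(\seq m))$ holds iff $\ell_f(\mathrm{pr}\,\seq m)=1$, that is, iff $f^\M(\seq m)\in T$.
So $\M$ is a Stone structure whose positive base literals agree with the flags.
A literal $\neg R(r,r')$ or $r\noeq r'$ holds in $\M$ whenever it holds at the projected assignment.
Hence $\M$ satisfies $\Theta$, and therefore $N^\ast$.
The restriction of $\mathrm{pr}$ to $T$ is the required isomorphism.\qed
\end{proof}

\section{Further Counterexamples}

\subsection{A Derivation without Tautologies}

\begin{proof}[of Proposition~\ref{prop:second}]
Lemma~\ref{lem:incomplete} shows that $\varphi_2$ is not canonical.
We use the notation of Theorem~\ref{thm:neg} and write $Z$ for $r$.
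The set $N_{\varphi_2}$ consists of $N_0$, (2), (3), $Z(a)$ and
\[
(8)\ \neg B(x)\lor\neg Z(x)\lor X(x),\qquad
(9)\ \neg B(x)\lor\neg Z(x)\lor\neg Y(x)\lor C_2(y).
\]
Resolution with $Z(a)$ gives
\[
(10)\ x\noeq a\lor\neg B(x)\lor X(x),\qquad
(11)\ \neg B(a)\lor\neg Y(a)\lor C_2(y).
\]
We keep the constraint in (10).
Delete $Z(a)$, then (9), then (8).
Next purify (3) as in Step~1 of Theorem~\ref{thm:neg} and delete all clauses containing $Y$.
This leaves $N_0$, (2), (10) and
\[
(12)\ \neg B(a)\lor\neg B(x)\lor\underline{\neg X(x)}\lor f(x)\noeq a\lor E_2(y).
\]
After variable elimination, the resolvent of (12) with (10) is
\[
(13)\ \neg B(a)\lor f(a)\noeq a\lor E_2(y).
\]
The resolvent of (12) with (13) is subsumed by (13), so we delete (12).
Now designate $\neg X(y)$ in (13).
Its only partner is (10), and after variable elimination the resolvent is
\[
\neg B(a)\lor f(a)\noeq a\lor\neg B(f(a))\lor X(f(a)).
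\]
Clause (10) subsumes it by $x\leftarrow f(a)$, so we delete (13).
Finally, we resolve (10) with (2) to obtain (7), and delete both premises.
The result is the unskolemizable set $N_0\cup\{(7)\}$.

Only (9), (11) and (12) have factors of either sign.
The factor of (11) is subsumed by (10).
After one variable elimination, the factors of (9) and (12) are subsumed by (8) and (10), respectively.\qed
\end{proof}

\subsection{A Derivation with a Shared Skolem Symbol}\label{app:shared}

\begin{example}
Let $\varphi_3$ be the negation of
\[
\psi_3=\Dia(p\land\Box\bot)\land\Dia(\neg p\land\Box\bot)\land
\Box\bigl(\Box\bot\lor(p\land\Dia p)\lor(\neg p\land\Dia\neg p)\bigr).
\]
Moving the existential quantifiers of the last two diamonds out of the disjunction gives them one Skolem symbol $f$.
Put $H=\neg R(w,x)\lor\neg R(x,z)$.
The non-redundant clauses are $R(w,c_i)$ and $\neg R(c_i,z)$ for $i=0,1$, together with
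\begin{gather*}
X(c_0),\qquad \neg X(c_1),\qquad H\lor R(x,f(x)),\\
H\lor\underline{\neg X(x)}\lor X(f(x)),\qquad H\lor\underline{X(x)}\lor\neg X(f(x)).
\end{gather*}
There are no factors of either sign, and we eliminate variables eagerly.
The first pointed clause has two resolvents: a tautology and a clause subsumed by $\neg R(c_0,z)$.
After its deletion, the second has one resolvent, which is subsumed by $\neg R(c_1,z)$.
After deleting it too, we resolve $X(c_0)$ with $\neg X(c_1)$ and delete both.
The result is unskolemizable.

To see that $\varphi_3$ is not canonical, take two copies of the chain $\N$ with edges from $n+1$ to $n$.
Add a point $\infty$ that sees only itself, and a root that sees $\infty$ and both chains.
As in $\mathfrak G$, the finite sets without $\infty$ and their complements make this a descriptive frame.
The formula $\psi_3$ can hold only at the root.
It holds there iff $p$ is true throughout one chain and false throughout the other.
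Such valuations exist, but none is admissible.
\end{example}

\end{document}
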